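\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\ds}{d_{\mathrm{sym}}}
\newcommand{\dl}{d_{\mathrm{sym}}^{\mathrm{lin}}}
\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}\newcommand{\Kc}{\mathcal K}
\newcommand{\Pc}{\mathcal P}\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{The Degrees of Freedom of Regular Networks with Topological Knowledge and Transmitter Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
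\maketitle

\begin{abstract}
In a $(K,d)$-regular network, each of $K$ receivers hears $d$ consecutive transmitters. The transmitters share messages, but know only the topology. Yi and Gesbert achieved $2/(d+1)$ symmetric degrees of freedom (DoF) in this setting. We show that for large $K$ this is suboptimal whenever $d\ge4$, by a factor that is unbounded in $d$, and we find the correct growth. With coherence time one, the symmetric DoF tend to $\max_{r\ge1}(r+1)/(d-1+2^r)\sim(\log_2d)/d$ as $K\to\infty$, and they equal this value for infinitely many $K$. With a sufficiently long coherence time, they are $\Theta(1/\sqrt d)$ for all $K\ge2d-1$. Both converses hold for arbitrary codes. For $d<K<2d-1$ we determine the order of the DoF at coherence time one, and of the linear DoF at long coherence times.
\end{abstract}

\section{Introduction}
Most DoF gains in wireless networks depend on accurate channel state information at the transmitters. Topological interference management (TIM) \cite{JafarCBIA,JafarTIM,NA} asks what can be done when the transmitters know only which links are present. Yi and Gesbert \cite{YG} added cooperation to this model by giving each transmitter the messages of all receivers that it reaches, and named the problem TIM-CoMP. Their central family is the $(K,d)$-regular network. They proved \cite[Theorem~4]{YG} that $2/(d+1)$ symmetric DoF are achievable when $d<K$ and the coherence time satisfies $\tau_c\ge d+1$, and they showed that this is optimal for $d=2$. A wide gap remained for larger $d$, because their compound outer bound is never below $1/2$ on these networks.

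Later work pointed toward $2/(d+1)$ as the answer. Without cooperation, orthogonal access is optimal on chordal bipartite topologies \cite{YSJG}. It follows that splitting messages among transmitters cannot beat $2/(d+1)$ as $K\to\infty$ \cite{EG2}. El Gamal argued that linear cooperation does not help either if $d=2$ \cite{EG1} or $d=3$ \cite{EG2}, and asked whether it helps for $d\ge4$. To our knowledge this question has remained open, and no outer bound tending to zero with $d$ was known.

We answer the question, and we find that the answer depends strongly on the coherence time. The results are arranged as follows.
\begin{itemize}
\item Section III treats $\tau_c=1$. A retransmission scheme achieves $(r+1)/(d-1+2^r)$, where $r=1$ gives the earlier value and $r=2$ already improves it for every $d\ge4$. We then prove an outer bound for arbitrary topologies and codes. On regular networks with $K\ge2d-1$, it matches the scheme exactly when the scheme's period divides $K$, and in the limit $K\to\infty$.
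\item Section IV treats long coherence times. An alignment scheme built on multiplication and differentiation of polynomials achieves $1/\sqrt{8d}$ for $K\ge2d-1$. An outer bound for all codes and all coherence times shows that this is optimal within a factor of $16$. For linear schemes we obtain a sharper bound, which gives the optimal order for all $K>d$.
\end{itemize}

Several ingredients have precedents. Retransmission in TIM is due to \cite{JafarCBIA,NA}, and the separation of transmissions by vectors in general position is used in \cite{YG}. Davoodi and Jafar \cite{DJcoh} first proved that the network coherence time affects the DoF, through gaps such as $4/9$ against $1/2$. Chan, Wang and Jafar \cite{CWJ} found a logarithmic cooperation gain in a different model, with a hierarchy of link strengths. Our collision estimate follows the aligned image sets method \cite{DJais} and Kaufman's proof of the projection theorem \cite{Kaufman}. Its conclusion is an entropy counterpart of the rank loss conditions for linear schemes in \cite{NEA}. The potential in Lemma~\ref{lem:dyadic} is of Gray--Wyner type \cite{GW}. The proof of Theorem~\ref{thm:any} borrows the idea of conditioning on a summand from entropy sumset calculus \cite{Tao}, and that of revealing random observations from \cite{Montanari}. All statements that we need are proved here.

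\underline{\bf Notation}: We write $\Kc=\{1,\dots,K\}$ and use $[a,b]$ for an interval of integers. Logarithms are to base $2$, and $x^+=\max(x,0)$. For codes of length $n$ and power $P$, the relation $a\lesssim b$ means $a\le b+n\varepsilon$ with $\limsup_{n\to\infty}\varepsilon=o(\log P)$. The error may depend on the network and the fading law.

\section{System Model}
\subsection{Channel Model}
We use the model of \cite{YG}. Receiver $c$ hears the nonempty set $\Tc_c$ of transmitters, and Transmitter $i$ reaches the set $\Rc_i$ of receivers. The complex outputs are
\[
Y_c(t)=\sum_{i\in\Tc_c}h_{ci}(t)X_i(t)+Z_c(t),
\]
where $\E|X_i(t)|^2\le P$ and the noise is white Gaussian with unit variance. The coefficients are constant on coherence intervals of $\tau_c$ channel uses, and are i.i.d.\ across links and intervals. We take the continuous fading law of \cite{YG} to have a bounded density and a finite second moment, as Rayleigh and Rician fading do. The receivers know the collection $\Hc$ of all coefficients, and the transmitters know none of them.

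The messages $W=(W_1,\dots,W_K)$ are independent and uniform. Receiver $c$ wants $W_c$, and Transmitter $i$ encodes only the messages $W_c$ with $c\in\Rc_i$. All our schemes obey this constraint. By \emph{full sharing} we mean the stronger model in which every transmitter knows $W$.

\subsection{Definitions}
\begin{definition}[Regular Network]
The $(K,d)$-{\bf regular network} has $\Tc_c=[c,c+d-1]$, with indices modulo $K$. We assume $2\le d<K$ and put $m=K-d+1$.
\end{definition}

\begin{definition}[Symmetric DoF]
Let $R(P)$ be the supremum of the rates achievable by all users at once. Then $\ds=\limsup_{P\to\infty}R(P)/\log P$. In a {\bf linear scheme}, the inputs over $n$ channel uses are fixed linear functions of $N$ complex symbols per user, and each receiver almost surely recovers its symbols from its noiseless output. The supremum of $N/n$ is denoted by $\dl$.
\end{definition}

In a linear scheme, each symbol is recovered in Gaussian noise whose variance is almost surely finite and independent of $P$. Coding over many repetitions therefore gives $\ds\ge\dl$. Both of our schemes are built from the following unit.

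\begin{definition}[Round]
Fix $1\le L\le d$ with $p=d-1+2L\le K$. A {\bf block} is a set of $L$ consecutive users, relabeled $1,\dots,L$. Its $j$-th A-transmitter is the first transmitter heard by its user $j$, and its $j$-th B-transmitter is the last one. In an {\bf A-slot} the A-transmitters send $a_1,\dots,a_L$, and in a {\bf B-slot} the B-transmitters send $b_1,\dots,b_L$. Up to noise, user $c$ of the block observes
\[
\sum_{i\ge c}h_ia_i\qquad\text{and}\qquad\sum_{j\le c}g_jb_j,
\]
respectively, where $h_i,g_j$ are its own channel coefficients. A {\bf round} consists of one A-slot and one B-slot for each of the $K$ blocks.
\end{definition}

A-transmitter $i$ knows the messages of users $1,\dots,i$ of its block, and B-transmitter $j$ knows those of users $j,\dots,L$. Reversing the order of the users exchanges the two kinds of slot.

\begin{lemma}\label{lem:round}
(a) For every $\tau_c$, one can realize $\lfloor K/p\rfloor$ rounds in $K$ channel uses. (b) One can realize one round in $p$ channel uses of a single coherence interval.
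\end{lemma}

\begin{lemma}\label{lem:lift}
If $K\ge2d-1$ and $Q$ is a positive integer, then replacing $K$ by $QK$ decreases neither $\ds$ nor $\dl$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:basic}.

\section{A Retransmission Perspective}
\subsection{Retransmission over Dyadic Intervals}
\begin{theorem}[Achievable DoF via Retransmission]\label{thm:retx}
Let $r\ge1$ satisfy $2^{r-1}\le d$ and $p=d-1+2^r\le K$. For every $\tau_c$, the $(K,d)$-regular network has
\[
\dl\ge\frac{r+1}{K}\left\lfloor\frac Kp\right\rfloor .
\]
If $p$ divides $\tau_c$, then $\dl\ge(r+1)/p$. Each symbol is sent by at most two transmitters.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:retx}.
\end{proof}

\begin{example}
Take $(K,d)=(7,4)$, and give user $c$ three symbols $a_c,b_c,x_c$. In channel use $l\in\mathbb Z_7$, Transmitters $l-2,\ l-1,\ l,\ l+1$ send $x_{l-5},\ b_{l-4},\ a_l,\ x_l$. Receiver $c$ hears $x_{c-1}$ alone in use $c-1$, and $x_c$ alone in use $c+5$. It cancels $x_c$ from use $c$ to obtain $a_c$, and it cancels $x_{c-1}$ from use $c+4$ to obtain $b_c$. This gives $3/7$ DoF with $\tau_c=1$, compared with $2/5$ in \cite{YG}. \hfill$\square$
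\end{example}

\subsection{Outer Bound via Resolved Signal Levels}
The next bound applies to every topology and every numbering of the users.

\begin{definition}[Depth]
For $c\in\Jc\subseteq\Kc$, the {\bf depth} of $c$ in $\Jc$ is
\[
u_\Jc(c)=\min_{i\in\Tc_c}\max\bigl\{|\Jc\cap\Rc_i\cap[1,c]|,\ |\Jc\cap\Rc_i\cap[c,K]|\bigr\}.
\]
The {\bf weight} of $\Jc$ is $\Phi(\Jc)=\sum_{c\in\Jc}2^{-\lceil\log u_\Jc(c)\rceil}$.
\end{definition}

\begin{theorem}[Outer Bound via Resolved Levels]\label{thm:levels}
If $\tau_c=1$, then even with full sharing
\[
\ds\le\frac1K\max_{\Jc\subseteq\Kc}\Phi(\Jc).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:levels}.
\end{proof}

The proof shows that, under fast fading, a signal level of a channel use helps a receiver only if the receiver can resolve every transmitter that it hears at that level. The set $\Jc$ consists of the receivers that do so. A user of large depth obtains something that many other users also know, and its contribution is discounted accordingly.

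\subsection{The Optimality of Retransmission}
\begin{corollary}[Optimal DoF under Fast Fading]\label{cor:fast}
Let $\tau_c=1$. Let $r$ be the least positive integer with $r2^r\ge d-1$, and put $p=d-1+2^r$.
\begin{enumerate}
\item If $K\ge2d-1$, then
\[
\frac{r+1}{K}\left\lfloor\frac Kp\right\rfloor\le\ds\le\frac{r+1}{p}=\max_{k\ge1}\frac{k+1}{d-1+2^k}.
\]
Hence $\ds=(r+1)/p$ if $p$ divides $K$, and $\ds\to(r+1)/p$ as $K\to\infty$. The limit is the same with full sharing.
\item If $K<2d-1$, then $(1+\lfloor\log m\rfloor)/K\le\ds\le4(1+\log m)/K$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:fast}.
\end{proof}

The limit is $2/(d+1)$ for $d\le3$, it is $3/(d+3)$ for $4\le d\le9$, and it is $4/(d+7)$ for $10\le d\le25$. It is asymptotic to $(\log d)/d$. The value $3/7$ in Example 1 is optimal for $\tau_c=1$. So is the value $1/2$ obtained in \cite{YG} for the $(5,3)$-regular network, where the outer bound was $5/8$.

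\begin{remark}
The divisibility condition cannot simply be dropped. In the $(4,2)$-regular network, sets of three users have weight $5/2$ and all other sets have weight at most $2$. Thus $\ds\le5/8<2/3$ when $\tau_c=1$.
\end{remark}

\section{A Commutator Alignment Perspective}
\subsection{Interference Alignment with Polynomials}
When the channel stays constant, a receiver can cancel interference without decoding it.

\begin{theorem}[Achievable DoF via Commutators]\label{thm:poly}
Let $1\le L\le d$ and $p=d-1+2L\le K$. There is an integer $\tau_0\le2pL^{\sqrt L+1/2}$ such that, whenever $\tau_0$ divides $\tau_c$, the $(K,d)$-regular network has
\[
\dl\ge\frac{\sqrt L}{d-1+2L}.
\]
At least half of this value is achievable for every $\tau_c\ge\tau_0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

The symbols of a user are the coefficients of a polynomial in $z_1,\dots,z_L$. A-transmitter $i$ multiplies by $z_i$, and B-transmitter $j$ applies $\partial_j=\partial/\partial z_j$. These operators commute unless $i=j$. User $c$ hears the indices $j\le c\le i$, so $i=j=c$ is the only noncommuting pair that it sees. Forming a commutator removes all interference and leaves the desired polynomial.

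\subsection{Outer Bound via Nested Antennas}
\begin{theorem}[Outer Bound for Any Coherence Time]\label{thm:any}
In an arbitrary topology, suppose that users $1,\dots,M$ have transmit sets that split into disjoint parts $\Tc_c=\Ac_c\cup\Bc_c$, with $\Ac_1\supseteq\dots\supseteq\Ac_M$ and $\Bc_1\subseteq\dots\subseteq\Bc_M$. Then, for every $\tau_c$ and even with full sharing, the DoF of these users sum to at most $4\sqrt{2M}$. In particular, every $(K,d)$-regular network has $\ds\le4\sqrt{2/d}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:any}.
\end{proof}

The collision estimate behind Theorem~\ref{thm:levels} needs independent coefficients in every channel use. Here we replace it by a weaker inequality, Lemma~\ref{lem:nested}, which holds for all $\tau_c$ but forces us to keep each observation as side information. We control the cost of this side information by sampling the users at random. For linear schemes there is a more direct argument.

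\begin{theorem}[Outer Bound for Linear Schemes]\label{thm:lin}
For every $\tau_c$, the $(K,d)$-regular network has $\dl\le1/\lfloor\sqrt d\rfloor$ if $K\ge2d-1$, and $\dl\le(4\sqrt m+7)/K$ if $K<2d-1$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lin}.
\end{proof}

\subsection{The Order Optimality of Commutator Alignment}
\begin{corollary}[Optimal Order under Slow Fading]\label{cor:slow}
There is an integer $\tau_0=2^{O(\sqrt d\log d)}$ such that the following hold whenever $\tau_0$ divides $\tau_c$.
\begin{enumerate}
\item If $K\ge2d-1$, then
\[
\frac1{\sqrt{8d}}\le\dl\le\ds\le\frac{16}{\sqrt{8d}}\qquad\text{and}\qquad\dl\le\frac1{\lfloor\sqrt d\rfloor}.
\]
\item If $K<2d-1$, then $\sqrt{\lfloor m/2\rfloor}/K\le\dl\le(4\sqrt m+7)/K$.
\end{enumerate}
For any other $\tau_c\ge\tau_0$, the same holds with the lower bounds halved.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:poly} with $L=\lfloor d/2\rfloor$ in the first case and $L=\lfloor m/2\rfloor$ in the second. In the first case the rate is $\sqrt{d/2}/(2d-1)$ for even $d$ and $1/\sqrt{8(d-1)}$ for odd $d$. The upper bounds are Theorems~\ref{thm:any} and~\ref{thm:lin}.
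\end{proof}

\section{Discussion}
In large regular networks, cooperation multiplies the DoF of orthogonal access by about $\frac12\log d$ under fast fading, and by $\Theta(\sqrt d)$ under slow fading. Orthogonal access is therefore not optimal for TIM-CoMP in general, which answers a question of \cite{YG}. It fails for every $d\ge4$, which answers the question of \cite{EG2}. Coherence alone is worth a factor of order $\sqrt d/\log d$, with no change in what the transmitters know.

Some cases remain open. For long coherence times we have the order of $\ds$, but not the constant. When $K-d$ is much smaller than $d$, our matching converse for long coherence times covers only linear schemes; for general codes we have only Theorem~\ref{thm:any}. For $\tau_c=1$ we have not determined the exact value for all finite $K$. Finally, Theorem~\ref{thm:poly} uses a very long coherence time, and we do not know how the transition from $(\log d)/d$ to $1/\sqrt d$ depends on $\tau_c$.

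\appendix
\subsection{Proofs of Lemmas~\ref{lem:round} and~\ref{lem:lift}}\label{app:basic}
For $l\in\mathbb Z_K$, let \emph{burst} $l$ be the simultaneous transmission of the A-slot of the block starting at user $l$ and the B-slot of the block ending at user $l-d$. These slots use Transmitters $[l,l+L-1]$ and $[l-L,l-1]$. The burst reaches exactly the $p$ users $[l-L-d+1,l+L-1]$, which are distinct because $p\le K$. Since $L\le d$, a user $c$ of the first block hears exactly Transmitters $[c,l+L-1]$ of the burst, and a user $c$ of the second block hears exactly $[l-L,c+d-1]$. Thus the $K$ bursts form a round.

For (a), in channel use $t\in[1,K]$ send burst $t+ap$ of round $a$, for each $0\le a<\lfloor K/p\rfloor$. These bursts reach disjoint sets of users. For (b), choose vectors $v_l\in\mathbb C^p$ of which any $p$ are linearly independent, and send burst $l$ along $v_l$. Each receiver hears exactly $p$ bursts over a constant channel, so it can separate them. This proves Lemma~\ref{lem:round}.

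For Lemma~\ref{lem:lift}, repeat the encoders and decoders with period $K$ in the network with $QK$ users. The signal at Receiver $c$ depends only on the messages indexed by $[c-d+1,c+d-1]$. These $2d-1$ indices are distinct modulo $K$. Hence the joint law of a receiver's message, coefficients and output is unchanged.

\subsection{Proof of Theorem~\ref{theorem:dummy}}\label{app:retx}
Put $L=2^{r-1}$. By Lemma~\ref{lem:round}, it suffices to deliver $r+1$ symbols per user in one round, with arbitrary nonzero coefficients. User $l$ owns symbols $a_l$, $b_l$ and $x_{l,s}$ for $s=2,4,\dots,L$. Associate $x_{l,s}$ with the interval of users $[l,l+s-1]$. The symbols are sent as follows.
\begin{itemize}
\item In the A-slot of the block starting at $l$, Transmitter $l$ sends $a_l$ and Transmitter $l+s-1$ sends $x_{l,s}$, for each $s$.
\item In the B-slot of the block ending at $e$, Transmitter $e+d-1$ sends $b_e$ and Transmitter $e-s+d$ sends $x_{e-s+1,s}$, for each $s$.
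\end{itemize}
Every symbol of user $l$ is sent from within $\Tc_l$. In either kind of slot, a user of the block hears an $x$-symbol exactly when it lies in the interval of that symbol. Within the block, $a_l$ is heard only by user $l$, and $b_e$ only by user $e$.

We show by downward induction on $s$ that every user $c\in[l,l+s-1]$ decodes $x_{l,s}$. Suppose that $c$ is in the right half of this interval. In the A-slot of the block starting at $l$, it hears $x_{l,s}$ together with longer symbols whose intervals contain $c$. It has already decoded those, so it obtains $x_{l,s}$. If $c$ is in the left half, it argues in the same way with the B-slot of the block ending at $l+s-1$. Finally, user $c$ cancels the $x$-symbols from the slots that carry $a_c$ and $b_c$.

\subsection{Proof of Theorem~\ref{theorem:dummyb}}\label{app:levels}
Fix a sequence of codes with common rate $R$ and vanishing error probability. For $z\in\mathbb C$, let $[z]_\ell$ be the square containing $z$ in the dyadic grid of side $2^\ell$. Put $\Lambda=\lceil\frac12\log P\rceil$ and $V_0=([X_i(t)]_\Lambda)_{i,t}$. The power constraint gives $H(V_0)=O(n)$.

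\subsubsection{The levels resolved by one receiver}
For $s\in[0,\Lambda]^n$, put $|s|=\sum_ts_t$ and
\[
D_c^s=\bigl(W_c,\ ([X_i(t)]_{s_t})_{i\in\Tc_c,\,t}\bigr).
\]
Let $\pi^s(w)$ be the probability of the value that $D_c^s$ takes at $W=w$. Let $S_c=S_c(W)$ be a vector $s$ maximizing $4^{-|s|}\pi^s(W)$. Define
\[
D_c=(S_c,D_c^{S_c}),\qquad V=(V_0,S_1,\dots,S_K).
\]
Then $H(V)\le O(n)+Kn\log(\Lambda+1)\lesssim0$.

\begin{lemma}\label{lem:resolved}
Let $\ell(t)\in[S_c(t),\Lambda]$ be functions of $V$. Let $U$ be a function of $W$ that determines $V$, and also $[X_i(t)]_{\ell(t)}$ for all $t$ and all $i\in\Tc_c$. Then, uniformly in these choices,
\[
H(D_c\mid U)\lesssim2\,\E\sum_t\bigl(\ell(t)-S_c(t)\bigr).
\]
\end{lemma}
\begin{proof}
Let $y(t)=Y_c(t)-Z_c(t)$, $\bar Y(t)=[y(t)]_0$ and $\hat Y(t)=[y(t)]_{S_c(t)}$. Given $\bar Y(t)$, the output $Y_c(t)$ has bounded variance, so $I(W;Y_c\mid\bar Y,\Hc)=O(n)$. With Fano's inequality this gives
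\begin{equation}\label{eq:fano}
H(W_c,V_0,\bar Y\mid\Hc)\lesssim H(\bar Y\mid\Hc).
\end{equation}

Let $W'$ be an independent copy of $W$, sent over the same channel. Let $q(W)$ be the probability, given $W$, that $W'$ produces the same $(W_c,V_0,\bar Y)$. By Jensen's inequality, the left side of \eqref{eq:fano} is at least $-\E\log q(W)$.

Consider two codewords with the same $V_0$, and let $\Delta$ be their difference. Let $s_t\in[0,\Lambda]$ be the least value with $\max_{i\in\Tc_c}|\Delta_i(t)|\le2^{s_t+1}$. If $s_t\ge1$, then $|\Delta_i(t)|>2^{s_t}$ for some $i\in\Tc_c$. Given the other coefficients, a collision at time $t$ then confines $h_{ci}(t)$ to a disc of radius $\sqrt2\,2^{-s_t}$. As the density is bounded, the collision probability at time $t$ is at most $C4^{-s_t}$ in all cases, for a constant $C\ge1$. Since $\tau_c=1$, these events are independent over $t$. Therefore
\[
q(W)\le C^n\sum_s4^{-|s|}\tilde\pi^s(W)\le C^n\,4^{-|S_c|}\pi^{S_c}(W)\sum_s\frac{\tilde\pi^s(W)}{\pi^s(W)}.
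\]
Here $\tilde\pi^s(W)$ is the probability that $W'_c=W_c$ and that each square in $D_c^s(W')$ is within two steps, horizontally and vertically, of the corresponding square in $D_c^s(W)$. Each value of $D_c^s$ has at most $25^{Kn}$ such neighbors, so $\E[\tilde\pi^s/\pi^s]\le25^{Kn}$. A second use of Jensen's inequality yields
\[
-\E\log q(W)\ge-\E\log\pi^{S_c}(W)+2\E|S_c|-n\log\bigl(C\,25^K(\Lambda+1)\bigr).
\]
The numbers $(\Lambda+1)^{-n}\Pr(D_c^s=\kappa)$ form a probability distribution on pairs $(s,\kappa)$. By Gibbs' inequality, $H(D_c)\lesssim-\E\log\pi^{S_c}(W)$. Combining these facts with \eqref{eq:fano},
\[
H(D_c)+2\E|S_c|\lesssim H(\bar Y\mid\Hc)\lesssim H(\hat Y\mid\Hc)+2\E|S_c|.
\]
The last step holds because $\bar Y$ takes at most $4^{|S_c|}$ values given $(\hat Y,S_c)$. Thus $H(D_c)\lesssim H(\hat Y\mid\Hc)$.

If the inputs in $\Tc_c$ are known at level $\ell\ge S_c(t)$ and the channel is known, then $\hat Y(t)$ takes at most $4^{\ell-S_c(t)}(2+3\sum_i|h_{ci}(t)|)^2$ values. Taking $\ell=S_c(t)$ gives $H(\hat Y\mid D_c,\Hc)=O(n)$. Hence
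\[
H(D_c\mid\hat Y,\Hc)=H(D_c)+H(\hat Y\mid D_c,\Hc)-H(\hat Y\mid\Hc)\lesssim0.
\]
It follows that $H(D_c\mid U)=H(D_c\mid U,\Hc)\lesssim H(\hat Y\mid U,\Hc)$. The same count with $\ell=\ell(t)$ finishes the proof.
\end{proof}

\subsubsection{An entropy inequality}
Consider a finite family of random variables of finite entropy, called \emph{items}. Each item has a fixed set of \emph{holders} in $\Kc$. Let $F_c$ be the family of items held by $c$. Let $F_c^-(\theta)$ consist of those with at least $\theta$ holders smaller than $c$, and $F_c^+(\theta)$ of those with at least $\theta$ holders larger than $c$.

\begin{lemma}\label{lem:dyadic}
$\displaystyle H(F_1,\dots,F_K)\le\sum_{k\ge0}2^{-k-1}\sum_cH\bigl(F_c\mid F_c^-(2^k),F_c^+(2^k)\bigr)$.
\end{lemma}
\begin{proof}
For a positive integer $\theta$, define
\[
\psi(\theta)=\min_Q\Bigl\{\theta H(Q)+\sum_cH(F_c\mid Q)\Bigr\},
\]
where $Q$ ranges over families of items. Then $\psi$ is bounded and $\psi(1)\ge H(F_1,\dots,F_K)$. Fix $\theta$, abbreviate $F_c^\pm=F_c^\pm(\theta)$, and let $Q$ attain $\psi(2\theta)$.

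Let $G$ be the family of items with more than $\theta$ holders. For $1\le j\le\theta$, let $G_c^j$ consist of the items of $G$ whose $j$-th smallest holder is $c$. For each $j$, the families $G_c^j$ partition $G$. Every item of $F_c^-$, and every item of $G_c^{j'}$ with $j'>j$, belongs to $G_b^j$ for some $b<c$. Expand by the chain rule in the order $G_c^\theta,\dots,G_c^1$ and add conditioning. This gives
\[
H(F_c\mid F_c^-,Q)\ge\sum_{j=1}^\theta H\bigl(G_c^j\mid(G_b^j)_{b<c},Q\bigr)+H(F_c\mid G,Q).
\]
Summing over $c$, we obtain
\[
\sum_cH(F_c\mid F_c^-,Q)\ge\theta H(G\mid Q)+\sum_cH(F_c\mid G,Q)\ge\psi(\theta)-\theta H(Q).
\]
The same holds with $F_c^+$, by reversing the order of the users. Since $F_c^\pm\subseteq F_c$, subadditivity gives
\[
H(F_c\mid F_c^-,Q)+H(F_c\mid F_c^+,Q)\le H(F_c\mid Q)+H(F_c\mid F_c^-,F_c^+).
\]
Consequently $2\psi(\theta)\le\psi(2\theta)+\sum_cH(F_c\mid F_c^-,F_c^+)$. Divide by $2\theta$ and sum over $\theta=1,2,4,\dots$. The terms $\psi(\theta)/\theta$ telescope.
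\end{proof}

\subsubsection{Conclusion}
Condition on $V$, and put $\Jc_{t,\ell}=\{c:S_c(t)\le\ell\}$ for $0\le\ell<\Lambda$. Take as items the squares $[X_i(t)]_\ell$, with holders $\Jc_{t,\ell}\cap\Rc_i$, and the messages $W_c$, each held by $c$ alone. Given $V$, the family $F_c$ is equivalent to $D_c$.

Fix $c$ and $\theta$. Let $\ell(t)$ be the least level $\ell\in[S_c(t),\Lambda-1]$ with $u_{\Jc_{t,\ell}}(c)>\theta$, and put $\ell(t)=\Lambda$ if there is none. By the definition of depth, $U=(V,F_c^-(\theta),F_c^+(\theta))$ determines $[X_i(t)]_{\ell(t)}$ for all $i\in\Tc_c$. Lemma~\ref{lem:resolved} gives
\[
H\bigl(F_c\mid F_c^-(\theta),F_c^+(\theta),V\bigr)\lesssim2\,\E\,\#\{(t,\ell):c\in\Jc_{t,\ell},\ u_{\Jc_{t,\ell}}(c)\le\theta\}.
\]
Apply Lemma~\ref{lem:dyadic} for each value of $V$, and average. Since $\sum_{k\ge0}2^{-k-1}\mathbf 1(u\le2^k)=2^{-\lceil\log u\rceil}$, we get
\[
nKR\lesssim H(W\mid V)\lesssim2\,\E\sum_{t,\ell}\Phi(\Jc_{t,\ell})\le2n\Lambda\max_\Jc\Phi(\Jc).
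\]
As $2\Lambda=\log P+O(1)$, the theorem follows.

\subsection{Proof of Corollary~\ref{cor:fast}}\label{app:fast}
The quantity $(k+1)/(d-1+2^k)$ strictly increases from $k$ to $k+1$ exactly when $k2^k<d-1$. So its maximum $\rho$ is attained at $k=r$. Moreover $2^r\le d$. This is clear for $r=1$, and otherwise $d\ge(r-1)2^{r-1}+2\ge2^r$. Hence $p\le2d-1$, and Theorem~\ref{thm:retx} gives the lower bound in 1). Using $\lfloor\log m\rfloor$ in place of $r$ gives the lower bound in 2).

For the upper bounds, let $\Jc=\{c_1<\dots<c_M\}$ be nonempty, and extend it by $c_{a+M}=c_a+K$. A \emph{run of order $k$} consists of the $2^k$ consecutive gaps from some $c_a$ to $c_{a+2^k}$. Its length is $c_{a+2^k}-c_a\ge2^k$. Call it \emph{long} if its length is at least $d+1$. Up to translation by $K$ there are $M$ runs of order $k$, with total length $2^kK$. Let $2^k\nu_k$ be the number of them that are long.

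\subsubsection{The inequality $\sum_{k\ge1}\nu_k\le\rho K$}
Put $\beta_k=\sum_{j\ge k}(1-\rho2^j)^+$. By the definition of $\rho$,
\begin{equation}\label{eq:beta}
2+\beta_1=\max_{k\ge1}\{k+1-\rho(2^k-2)\}\le\rho(d+1).
\end{equation}
For a run $I$ of length $|I|$, let $\eta(I)$ count the long runs of order at least $1$ among $I$, its two halves, its four quarters, and so on. If $I$ is not long, then $\eta(I)=0$. We claim that a long run of order $k\ge1$ satisfies
\[
\eta(I)\le\rho|I|-1-\beta_k.
\]
If $k=1$ or neither half is long, then $\eta(I)=1$ and the claim follows from \eqref{eq:beta}. Otherwise we use induction on $k$. If exactly one half is long, the other has length at least $2^{k-1}$, so
\[
\eta(I)\le\rho|I|-\rho2^{k-1}-\beta_{k-1}\le\rho|I|-1-\beta_k.
\]
If both halves are long, then $\eta(I)\le\rho|I|-1-2\beta_{k-1}$. This proves the claim.

In particular $\eta(I)\le\rho|I|$ always. Summing over the $M$ runs of order $k$ gives $2^k\sum_{j=1}^k\nu_j\le\rho2^kK$, as required.

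\subsubsection{The case $K\ge2d-1$}
Suppose that $d\le c_a\le K-d+1$ and $u_\Jc(c_a)\le2^{k-1}$. Then some interval $\Rc_i\subseteq[1,K]$ of $d$ users contains $c_a$ and has fewer than $2^{k-1}$ elements of $\Jc$ on each side of it. So the run from $c_{a-2^{k-1}}$ to $c_{a+2^{k-1}}$ is long. The remaining users number less than $2d$, and each contributes at most $1$ to the weight. Hence
\[
\Phi(\Jc)\le2d+\sum_{k\ge1}\nu_k\le2d+\rho K.
\]
Theorem~\ref{thm:levels} gives $\ds\le\rho+2d/K$, even with full sharing. In the original model, Lemma~\ref{lem:lift} allows us to replace $K$ by $QK$ and let $Q\to\infty$. This gives $\ds\le\rho$.

\subsubsection{The case $K<2d-1$}
If $u_\Jc(c_a)\le2^{k-1}$, then some arc $\Rc_i$ containing $c_a$ has fewer than $2^k$ elements of $\Jc$. So the run from $c_{a-2^k}$ to $c_{a+2^k}$ is long, and $\Phi(\Jc)\le2\sum_{k\ge1}\nu_k$.

We have $\nu_k\le K/(d+1)<2$ and $\nu_k\le M2^{-k}$. The orders with $2^k>M$ thus contribute less than $2$ to $\sum_k\nu_k$. If $2^k\le M$, a run of order $k$ has length at most $K-(M-2^k)$. It can therefore be long only if $\max(2,M-m+2)\le2^k\le M$. The ratio of these two limits is at most $m/2$, so at most $\log m$ orders qualify. Hence $\Phi(\Jc)\le4(1+\log m)$.

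\subsection{Proof of Theorem~\ref{thm:poly}}\label{app:poly}
Let $e=\lceil\sqrt L\rceil-1$. Let $\Pc_k$ be the space of homogeneous polynomials of degree $k$ in $z_1,\dots,z_L$, with $\Pc_{-1}=\{0\}$, and put $T=\dim\Pc_e$. Fix a block. User $c$ has $T$ symbols, which are the coefficients of $w_c\in\Pc_e$. A polynomial is sent by sending one coefficient per slot.
\begin{itemize}
\item In $n_A=\dim\Pc_{e+1}$ A-slots, each A-transmitter $i$ sends $z_iw_i$.
\item For each $a\in[1,L]$ there is a separate group of $\dim\Pc_{e-1}$ B-slots. In this group, each B-transmitter $j\le a$ sends $\partial_jw_a$, and the others are silent. This uses $n_B=L\dim\Pc_{e-1}$ B-slots.
\end{itemize}
Each transmitter uses only messages that it knows. If the channel is constant, user $c$ receives
\[
y=\sum_{i\ge c}h_iz_iw_i,\qquad y_a=\sum_{j\le c}g_j\partial_jw_a\quad(a\ge c).
\]
Since $\partial_j(z_iw)-z_i\partial_jw=\mathbf 1(i=j)\,w$, it can compute
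\[
\sum_{j\le c}g_j\partial_jy-\sum_{i\ge c}h_iz_iy_i
=\sum_{j\le c\le i}g_jh_i\bigl(\partial_j(z_iw_i)-z_i\partial_jw_i\bigr)=g_ch_cw_c.
\]
Thus it recovers $w_c$ almost surely.

We have $n_A=T(L+e)/(e+1)$. Also $n_B=TLe/(L+e-1)\le Te$ if $e\ge1$, and $n_B=0$ if $e=0$. Therefore
\[
\frac{n_A+n_B}T\le\frac{L-1}{e+1}+e+1\le2\sqrt L,
\]
where the last inequality is equivalent to $(e+1-\sqrt L)^2\le1$.

In every block, run this scheme and its mirror image on independent symbols. Together they fill $n_A+n_B$ rounds. By Lemma~\ref{lem:round}(b), these take $\tau_0=p(n_A+n_B)$ uses of one coherence interval. Each user belongs to $L$ blocks and so receives $2LT$ symbols. The rate is $2LT/\tau_0\ge\sqrt L/p$. The bound on $\tau_0$ follows from $T\le L^e$. For any $\tau_c\ge\tau_0$, complete copies of the scheme fill at least half of each coherence interval.

\subsection{Proof of Theorem~\ref{thm:any}}\label{app:any}
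Fix a sequence of codes with rates $R_c$ and vanishing error probability. An \emph{antenna} with support $\Ac\subseteq\Kc$ is an auxiliary observation $N=(g,y)$ with
\[
y(t)=\sum_{i\in\Ac}g_i(t)X_i(t)+z(t).
\]
Its coefficients follow the block fading law of the network, and its Gaussian noise has variance $1/2$. Different antennas have independent coefficients and noises. Below, $U$ denotes any collection of messages and of antennas other than those named. Every antenna satisfies $I(W;N\mid U)\lesssim n\log P$.

\begin{lemma}\label{lem:nested}
If the support of $N'$ is contained in that of $N$, then
\[
I(W;N'\mid N,U)\lesssim I(W;N\mid U).
\]
\end{lemma}
\begin{proof}
We may assume that the support of $N$ is nonempty. Write $N=(g,y)$ and $N'=(g',y')$. Fix $\epsilon\in(0,1)$, and put $g''=g+\epsilon g'$ and $y''=y+\epsilon y'$. Given $W$ and the coefficients, the noise in $y''$ has variance $(1+\epsilon^2)/2$, and it has variance $\epsilon^2/2$ if $y$ is also given. As conditioning reduces differential entropy,
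\begin{align*}
I(W;N'\mid N,U)&=I(W;y''\mid y,g,g',U)\\
&\le I(W;y''\mid g'',U)+n\log(1+\epsilon^{-2}).
\end{align*}
Lowering the noise variance of $y''$ to $1/2$ can only increase the right side.

In one coherence interval, $g$ has a density on the coordinate subspace that contains $g'$. Translation is continuous in $L^1$, so the total variation distance $\delta(\epsilon)$ between the laws of $g''$ and $g$ in that interval tends to $0$ with $\epsilon$. Couple $g''$ with a copy of $g$, independently across intervals, so that they differ in each interval with probability $\delta(\epsilon)$. The outputs in the intervals where they agree carry at most $I(W;N\mid U)$ bits. Each remaining output adds at most $\log\bigl(1+2P(\sum_i|g_i''(t)|)^2\bigr)$ bits. Hence
\[
I(W;N'\mid N,U)\le I(W;N\mid U)+n\delta(\epsilon)\log P+O_\epsilon(n).
\]
Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

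\begin{lemma}\label{lem:chain}
Let $N_1,\dots,N_k$ have decreasing supports, where $k\le K$. Let $W_{(1)},\dots,W_{(k)}$ be messages, and put $U_j=(U,(N_i,W_{(i)})_{i<j})$. Then
\[
\sum_{j=1}^kI(W_{(j)};N_j\mid U_j)\lesssim n\log P.
\]
\end{lemma}
\begin{proof}
Put $a_j=I(W;N_j\mid U_j)$ and $a_{k+1}=0$. The $j$-th term equals $a_j-I(W;N_j\mid U_j,W_{(j)})$. By Lemma~\ref{lem:nested}, this is $\lesssim a_j-a_{j+1}$. The sum is therefore $\lesssim a_1\lesssim n\log P$.
\end{proof}

For $c\in[1,M]$, take antennas $A_c$ and $A'_c$ with support $\Ac_c$, and an antenna $B_c$ with support $\Bc_c$. The sum of the outputs of $A_c$ and $B_c$ has the law of $Y_c$. By Fano's inequality,
\begin{equation}\label{eq:dec}
H(W_c\mid A_c,B_c)\lesssim0.
\end{equation}
Let $\Sc$ and $\Sc'$ be independent random subsets of $[1,M]$, each containing each user independently with probability $\alpha$. Information quantities are evaluated for fixed $\Sc,\Sc'$, and $\E$ averages over these sets. Write $\Sc_{>c}$ for the elements of $\Sc$ above $c$, and $\Sc'_{<c}$ for the elements of $\Sc'$ below $c$. Put
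\[
U=(A_\Sc,B_\Sc,W_\Sc),\qquad U'=(U,A'_{\Sc'},W_{\Sc'}).
\]

Apply Lemma~\ref{lem:chain} to $(B_c,W_c)_{c\in\Sc}$ in decreasing order of $c$, with side information $A_\Sc$. By \eqref{eq:dec} and the chain rule,
\[
n\sum_{c\in\Sc}R_c\lesssim n\log P+\sum_{c\in\Sc}I\bigl(W_c;A_c,A_{\Sc\setminus\{c\}},B_{\Sc_{>c}},W_{\Sc_{>c}}\bigr).
\]
The term indexed by $c$ depends only on $\Sc\setminus\{c\}$, and it is unchanged if $A_c$ is replaced by $A'_c$. It is thus independent of the event $c\in\Sc$, and it is at most $I(W_c;A'_c,U)$ whether or not that event occurs. Take expectations and divide by $\alpha$ to get
\begin{equation}\label{eq:step1}
n\sum_{c=1}^MR_c\lesssim\frac{n\log P}\alpha+\E\sum_{c=1}^MI(W_c;A'_c,U).
\end{equation}

Next apply Lemma~\ref{lem:chain} to $(A'_c,W_c)_{c\in\Sc'}$ in increasing order of $c$, with side information $U$. This gives
\[
\sum_{c\in\Sc'}I(W_c;A'_c,U)\lesssim n\log P+\sum_{c\in\Sc'}I\bigl(W_c;U,A'_{\Sc'_{<c}},W_{\Sc'_{<c}}\bigr).
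\]
On the right, the term indexed by $c$ is independent of the event $c\in\Sc'$ and is at most $I(W_c;U')$. Since the messages are independent, $\sum_cI(W_c;U')\le I(W;U')$. Hence
\begin{equation}\label{eq:step2}
\E\sum_{c=1}^MI(W_c;A'_c,U)\lesssim\frac{n\log P}\alpha+\E\,I(W;U').
\end{equation}

The collection $U'$ contains $2|\Sc|+|\Sc'|$ antennas. By \eqref{eq:dec}, the messages $W_\Sc$ add a negligible amount of information to them. Each message in $W_{\Sc'}$ has entropy $\lesssim n\log P$, because its receiver has one antenna. So $\E\,I(W;U')\lesssim4\alpha Mn\log P$. By \eqref{eq:step1} and \eqref{eq:step2}, the DoF sum to at most $2/\alpha+4\alpha M$. The choice $\alpha=(2M)^{-1/2}$ gives $4\sqrt{2M}$.

For the regular network, take $M=d$, $\Ac_c=[c,d]$ and $\Bc_c=[d+1,c+d-1]$ modulo $K$.

\subsection{Proof of Theorem~\ref{thm:lin}}\label{app:lin}
\begin{lemma}\label{lem:shrink}
Let $\Ic_{u,j}\subseteq\Kc$ be a finite family of sets that are decreasing in $j\in[0,s-1]$ for each $u$. Suppose that every user $c$ has a stage $j$ at which $\Tc_c$ is a union of some of the sets $\Ic_{u,j}$, and at which $\Ic_{u,j}\not\subseteq\Tc_c$ for fewer than $k$ indices $u$. Then $\dl\le k/K$.
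\end{lemma}
\begin{proof}
Fix a linear scheme. For an array $g$ with one coefficient per transmitter and coherence interval, let $G(g)$ be the $n$-row matrix that maps all symbols to the noiseless output. It is linear in $g$. Let $E_c$ be the matrix that selects the symbols of user $c$. The rank of a polynomial matrix equals its maximum almost everywhere. So decodability implies that the rows of $E_c$ lie in the row space of $G(g)$ for Lebesgue almost all $g$ supported on $\Tc_c$.

Choose a matrix $\Xi$ with $k$ rows and one column for each $u$, such that any $k$ or fewer columns are linearly independent. Stack the $k$ matrices $G(\sum_u\Xi_{au}\gamma_u)$, $1\le a\le k$, and the matrices $E_c$, $c\in\Sc$. Let $\varrho_j(\Sc)$ be the maximum rank of this stack over arrays $\gamma_u$ supported on $\Ic_{u,j}$. Clearly $\varrho_{j+1}(\Sc)\le\varrho_j(\Sc)$.

Let $j$ be the stage of user $c$. The row space of $\Xi$ contains a vector $\xi$ that vanishes exactly at the indices $u$ with $\Ic_{u,j}\not\subseteq\Tc_c$. The linear map $\gamma\mapsto\sum_u\xi_u\gamma_u$ is onto the arrays supported on $\Tc_c$. Hence the rows of $E_c$ lie in the row space of the stack for almost all $\gamma$, and $\varrho_j(\Sc\cup\{c\})=\varrho_j(\Sc)$. Adding the users stage by stage gives $KN=\varrho_{s-1}(\Kc)\le\varrho_0(\emptyset)\le kn$.
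\end{proof}

Let $s=\lfloor\sqrt{\min(d,m)}\rfloor$. Choose $\ell\in[s^2,s^2+s-1]$ with $\ell\equiv d\pmod s$, so that $\ell\le d$. Define the integer intervals
\[
\Ic_{u,j}=[us+j,\ us+j+\ell-js-1],\qquad0\le j<s.
\]
They decrease in $j$, and their length $\ell-js$ is at least their spacing $s$. For $c=us+j$, the window $[c,c+d-1]$ is the union of the $\Ic_{v,j}$ with $u\le v\le u+j+(d-\ell)/s$.

If $K\ge2d-1$, then $s=\lfloor\sqrt d\rfloor$. Pass to the network with $sK$ users by Lemma~\ref{lem:lift}, and take these intervals modulo $sK$ with $u\in\mathbb Z_K$. Every window contains at least one of the $K$ intervals of its stage. So Lemma~\ref{lem:shrink} applies with $k=K$ and gives $\dl\le1/s$.

If $K<2d-1$, then $s=\lfloor\sqrt m\rfloor$. Number the users $0,\dots,K-1$. Use the intervals with $0\le us\le K+d-2$, intersect them with $[0,K+d-2]$, and reduce them modulo $K$. An interval whose image is not contained in $\Tc_c$ must meet $[c-m+1,c-1]$ or $[c+d,c+K-1]$. Since $m\le s^2+2s$, each of these two ranges meets at most $\lceil(m+\ell-2)/s\rceil\le2s+3$ intervals of a stage. Lemma~\ref{lem:shrink} applies with $k=4s+7$, which completes the proof.

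% Cross-reference aliases for the headings of Appendices B and C.
\makeatletter
\begingroup
\def\@currentlabel{1}\label{theorem:dummy}
\def\@currentlabel{2}\label{theorem:dummyb}
\endgroup
\makeatother

\end{document}
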